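\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\bf T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{[\![}
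\newcommand{\rc}{]\!]}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\vspan}{span}

\begin{document}

\title{Semi-static completeness for price processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize semi-static completeness for an arbitrary c\`adl\`ag price process, removing the continuity assumption from the structure theorem of Acciaio and Larsson. A complete model consists of a finite tree of atoms, whose edges may be left at a random time in linearly independent directions, followed by dynamically complete models. The result also covers infinite families of static claims, such as all calls, or any family with moments of order greater than two. Some such restriction is necessary. When all square-integrable European payoffs are traded, complete models can have essentially arbitrary dynamics before maturity, and extremality is equivalent to completeness only if the terminal law has finite support. Finally, for enlargements of the filtration at well-ordered sets of times, we show that in an extreme model with $n$ static claims the advantage of an informed investor consists of at most $n$ events.\\[2ex]
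\noindent\textbf{Keywords:} Semi-static completeness; Extreme points; Martingale representation; Jump processes; Filtration enlargement.\\[2ex]
\noindent\textbf{MSC2020 subject classifications:} 60G44, 91G20.
\end{abstract}

\section{Introduction}

In a semi-static market some assets are traded continuously, while others, typically options, are bought at time zero and kept until maturity. A model of such a market is \emph{semi-statically complete} if every square-integrable claim is the exact outcome of a strategy combining the two kinds of trading. This paper determines the structure of these models when prices are allowed to jump.

The question comes from robust finance, where price bounds are obtained by optimizing over all martingale measures calibrated to the options; see e.g.\ \cite{Ho98,BHP13,GHT14}. For finitely many options, Acciaio and Larsson \cite{AL17} proved that the extreme points of this set are the semi-statically complete models, extending the theorem of Jacod and Yor \cite{JY77}. Their main theorem \cite[Theorem~4.6]{AL17} describes these models when the price process is continuous: the price is constant while finitely many atoms are revealed along a tree, and a dynamically complete model starts at each leaf. They also showed by example that this description fails in the presence of jumps. We know of no later result that covers jumps. Subsequent work has focused on infinitely many options. The space of semi-static outcomes then need not be closed \cite{ALS17}, although closedness holds in suitable discrete-time formulations \cite{NWZ22,Ra26}. Campi and Martini \cite{CM16} study extreme points and exact replication in two-period models with countable support.

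We make three contributions. First, Theorem~\ref{T:main} characterizes semi-static completeness for every multi-dimensional c\`adl\`ag martingale. The atomic tree is replaced by a \emph{leaky tree}. Along an edge the price follows a deterministic curve of finite variation, which it may leave at a random time, and the possible displacements from the curve at a given time must be linearly independent. The static claims are needed only at the finitely many nodes. The theorem allows infinitely many static claims under a uniform integrability condition that we call tameness. In particular, a tame family completes the market only if a finite subfamily does. As a corollary we describe all models that admit a finite-dimensional set of absolutely continuous martingale measures.

Second, we show that the theory does not extend to the family of all square-integrable European payoffs, which fixes the law $\mu$ of the terminal price. Extremality is then equivalent to semi-static completeness if and only if $\mu$ has finite support; see Theorem~\ref{T:JY}. Failure for infinitely many claims was anticipated in \cite{ALS17}, and a two-period version was left open in \cite{CM16}; Example~\ref{E:CM} settles it. Moreover, for atomless $\mu$, any model on a shorter time interval whose option prices lie strictly below those of $\mu$ can be continued to a semi-statically complete one; see Theorem~\ref{T:nogo}.

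Third, we treat informed investors. It is shown in \cite[Section~5]{AL17}, for continuous prices or in the absence of options, that certain kinds of extra information become trivial under every extreme model of the informed investor. Theorem~\ref{T:inf} allows jumps, options, and countably many signals whose arrival times are well-ordered. The extra information need not become trivial, but with $n$ options it reduces to at most $n$ events revealed at deterministic times.

Section~\ref{S:setup} fixes the notation. Section~\ref{S:JY} concerns the Jacod--Yor theorem with a fixed marginal. The main theorem is stated in Section~\ref{S:main} and applied to informed investors in Section~\ref{S:inf}. Section~\ref{S:ex} contains examples. The appendices give the proof of the main theorem and two lemmas on enlarged filtrations. Results of \cite{AL17} are numbered as in the arXiv version.

\section{Setup and notation}\label{S:setup}

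We use the framework of \cite{AL17}, but with any number of static claims. Let $\FF=(\Fcal_t)_{0\le t\le T}$ be a right-continuous filtration on a measurable space $(\Omega,\Fcal)$, where $0<T<\infty$. The discounted prices of the dynamically traded assets form an $\R^m$-valued c\`adl\`ag adapted process $S$ with $S_0=0$. The static claims form a set $\Psi$ of $\Fcal_T$-measurable random variables, each with price zero.

\paragraph{Calibrated martingale measures.}
Given a set $\Pcal$ of probability measures on $\Fcal_T$, let $\Mcal(\FF)$ consist of the probability measures $\QQ$ that are absolutely continuous with respect to some element of $\Pcal$, under which $S$ is a martingale and every $\psi\in\Psi$ is square-integrable with mean zero. Its set of extreme points is $\ext\Mcal(\FF)$. Unless we say otherwise, $\Pcal$ is arbitrary.

Once $\QQ$ is fixed, we add its nullsets to the filtration, identify events that differ by a nullset, and write $\EE=\EE_\QQ$. Atoms are non-null by definition. We take $\Fcal_{0-}$ to be trivial and $\Delta S_0=0$, and stochastic integrals start from zero. These conventions at time zero differ from those of \cite{AL17}.

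\paragraph{Semi-static completeness.}
Let $\Scal(S)$ be the set of all $(H\cdot S)_T$ such that the vector stochastic integral $H\cdot S$ is a square-integrable martingale. This is a closed subspace of $L^2(\Fcal_T)$, also when $S$ is not square-integrable; see \cite{Yo78} and \cite[Section~2]{AL17}.

\begin{defn}
\emph{Semi-static completeness} holds under $\QQ\in\Mcal(\FF)$ if
\[
L^2(\Fcal_T)=\R+\vspan\Psi+\Scal(S),
\]
where $\vspan\Psi$ consists of finite linear combinations. \emph{Dynamic completeness} holds if $L^2(\Fcal_T)=\R+\Scal(S)$.
\end{defn}

\begin{thm}[{\cite[Theorem~3.1]{AL17}}]\label{T:AL}
Let $\Psi$ be finite, possibly empty, and let $\QQ\in\Mcal(\FF)$. Then $\QQ\in\ext\Mcal(\FF)$ if and only if semi-static completeness holds under $\QQ$.
\end{thm}

\begin{defn}
The family $\Psi$ is \emph{tame} under $\QQ$ if it is a countable union of sets $\Psi_k$ such that $\{\psi^2\colon\psi\in\Psi_k\}$ is uniformly integrable for each $k$.
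\end{defn}

Finite and countable families are tame. So is every subset of $\bigcup_{p>2}L^p$, since it is covered by the balls of radius $k$ in $L^{2+1/k}$. If $S$ is square-integrable, the family of calls of all strikes and maturities is tame by Doob's inequality.

\paragraph{The unhedgeable subspace.}
Let
\[
U=\big(\R\oplus\Scal(S)\big)^\perp\subseteq L^2(\Fcal_T),
\]
and let $\pi$ be the orthogonal projection onto $U$. Semi-static completeness is the statement that $\pi(\vspan\Psi)=U$.

We identify $X\in L^2(\Fcal_T)$ with its martingale $X_t=\EE[X\mid\Fcal_t]$. For a predictable set $\Gamma\subseteq\Omega\times(0,T]$, the map $\Pi_\Gamma X=(\one_\Gamma\cdot X)_T$ is an orthogonal projection, and disjoint sets give orthogonal ranges. It maps $\R\oplus\Scal(S)$ into itself and is self-adjoint. Hence
\begin{equation}\label{eq:stable}
\Pi_\Gamma U\subseteq U\qquad\text{and}\qquad \EE[U\mid\Fcal_t]\subseteq U,
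\end{equation}
where the second inclusion follows by taking $\Gamma=\Omega\times(t,T]$.

\section{The Jacod--Yor theorem with a fixed marginal}\label{S:JY}

Let $m=1$, and let $\mu$ be a centered probability measure on $\R$ with finite second moment. The family
\[
\Psi_\mu=\Big\{h(S_T)-\int h\,d\mu\colon h\in L^2(\mu)\Big\}
\]
is calibrated precisely when $S_T$ has law $\mu$. In this setting extremality amounts to approximate replication in $L^1$, by Douglas's theorem \cite{Do64}; see also \cite{CM16}. The next result says when it also gives exact replication.

\begin{thm}\label{T:JY}
Let $S$ be the coordinate process on the space of continuous paths starting at zero, $\FF$ the right-continuous filtration it generates, $\Pcal$ the set of all probability measures, and $\Psi=\Psi_\mu$. Every $\QQ\in\ext\Mcal(\FF)$ is semi-statically complete if and only if $\mu$ has finite support.

If the support is infinite, there are $\QQ\in\ext\Mcal(\FF)$ and an event $A$ such that $\one_A$ is not of the form $h(S_T)+(H\cdot S)_T$ with $h$ Borel and $H\cdot S$ a martingale.
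\end{thm}

We recall the construction of Bass \cite{Ba83}. Let $W$ be a Brownian motion on $[t_0,T]$ with $W_{t_0}=0$, independent of a sigma-algebra $\Kcal$. Let $\kappa$ be a $\Kcal$-measurable random probability measure on $\R$ that is almost surely not a Dirac mass and satisfies $\EE[\int y^2\kappa(dy)]<\infty$. Let $\phi$ be the random nondecreasing function that maps the law of $W_T$ to $\kappa$. In the filtration generated by $\Kcal$ and $W$, the \emph{Bass martingale} with terminal value $\phi(W_T)$ equals $u(t,W_t)$ for $t<T$, where $u$ is $\Kcal$-measurable and $\partial_xu>0$. Together with $\Kcal$ it therefore generates that filtration. By Brownian martingale representation, every square-integrable $X$ differs from $\EE[X\mid\Kcal]$ by a stochastic integral with respect to the Bass martingale.

\begin{proof}[Proof of Theorem~\ref{T:JY}]
If the support is finite, finitely many digital options define the same set $\Mcal(\FF)$, and Theorem~\ref{T:AL} applies.

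Otherwise we may assume by symmetry that $(0,\infty)$ is the disjoint union of Borel sets $I_1,I_2,\ldots$ of positive $\mu$-measure. As in \cite{ALS17}, we paste together countably many increasingly degenerate pieces. Set
\[
\nu_j=\mu|_{I_j}+\frac{\int_{I_j}x\,\mu(dx)}{\int_{(0,\infty)}x\,\mu(dx)}\,\mu|_{(-\infty,0]}.
\]
These measures are centered and sum to $\mu$. With $\varepsilon_k=\nu_{2k-1}(\R)/2$, the same is true of
\[
\mu_{2k-1}=\tfrac{1+\varepsilon_k}2\nu_{2k-1}+\tfrac{1-\varepsilon_k}2\nu_{2k},\qquad
\mu_{2k}=\tfrac{1-\varepsilon_k}2\nu_{2k-1}+\tfrac{1+\varepsilon_k}2\nu_{2k}.
\]
Put $p_j=\mu_j(\R)$ and choose distinct times $t_j\in(0,T)$. Let $\QQ_j$ be the law of the process that vanishes on $[0,t_j]$ and continues as the Bass martingale with terminal law $\mu_j/p_j$. Each $\QQ_j$ is dynamically complete, and so is extreme among all martingale measures. It is concentrated on the event $A_j\in\Fcal_{t_j}$ that $\inf\{t\colon S_t\ne0\}=t_j$. Let $\QQ=\sum_jp_j\QQ_j\in\Mcal(\FF)$.

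Suppose $\QQ=\lambda\QQ'+(1-\lambda)\QQ''$ with $\QQ',\QQ''\in\Mcal(\FF)$ and $0<\lambda<1$. Since $S=0$ on $A_j\times[0,t_j]$, conditioning on $A_j$ preserves the martingale property. Extremality of $\QQ_j$ then gives $\QQ'=\sum_jc_jp_j\QQ_j$ for some constants $c_j$, so that $\sum_jc_j\mu_j=\mu$. Evaluating on $I_{2k-1}$ and $I_{2k}$ yields
\[
(1+\varepsilon_k)c_{2k-1}+(1-\varepsilon_k)c_{2k}=2=(1-\varepsilon_k)c_{2k-1}+(1+\varepsilon_k)c_{2k}.
\]
Thus $c_j=1$ for all $j$, and $\QQ$ is extreme.

Let $A=\bigcup_kA_{2k-1}$ and suppose $\one_A=h(S_T)+(H\cdot S)_T$ with $H\cdot S$ a martingale. Then $h\in L^1(\mu)$. As $\EE[\one_{A_j}(H\cdot S)_T]=\EE[\one_{A_j}(H\cdot S)_{t_j}]=0$, we have $\int h\,d\mu_{2k-1}=p_{2k-1}$ and $\int h\,d\mu_{2k}=0$. Subtracting,
\[
\varepsilon_k\int h\,d(\nu_{2k-1}-\nu_{2k})=p_{2k-1}\ge\varepsilon_k.
\]
Hence $\int|h|\,d(\nu_{2k-1}+\nu_{2k})\ge1$ for every $k$, contradicting $h\in L^1(\mu)$.
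\end{proof}

In the last remark of \cite[Section~4]{CM16}, Campi and Martini ask whether the phenomenon found in \cite{ALS17} can occur under an extreme martingale coupling of two given marginals. That is, can a limit of semi-static outcomes in every $L^p$, $p<\infty$, fail to be dominated by a semi-static outcome? It can.

\begin{exa}\label{E:CM}
For $k\ge1$ put $c_k=4^{-k}$ and $\delta_k=2^{-k^2-3}$. Let $(X,Y)$ take the values $c_k(3,2)$, $c_k(3,4)$, $c_k(3,5)$, $c_k(5,5)$ with respective probabilities
\[
2^{-k}\big(\tfrac14+\tfrac12\delta_k\big),\qquad 2^{-k}\big(\tfrac14-\tfrac32\delta_k\big),\qquad 2^{-k}\delta_k,\qquad 2^{-k-1}.
\]
Then $\EE[Y\mid X]=X$. On this support the marginals determine the joint law, so the coupling is extreme. The series
\[
g=\sum_k2^k\big(\one_{\{Y=5c_k\}}-\one_{\{X=5c_k\}}\big)
\]
has nonnegative terms and converges in every $L^p$, $p<\infty$. Its partial sums are bounded static portfolios. If $g\le\varphi(X)+h(X)(Y-X)+\chi(Y)$, then adding twice the inequality at $c_k(3,2)$ to the one at $c_k(3,5)$ gives
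\[
2^k\le3\varphi(3c_k)+2\chi(2c_k)+\chi(5c_k).
\]
The events $\{X=3c_k\}$, $\{Y=2c_k\}$, $\{Y=5c_k\}$ each have probability at least $2^{-k-2}$. So $\varphi(X)$ and $\chi(Y)$ cannot both be integrable.
\end{exa}

\section{Semi-static completeness for general price processes}\label{S:main}

Throughout this section $\QQ\in\Mcal(\FF)$ is fixed. We begin with the places where static claims can be of use.

\begin{defn}
A \emph{node} is a pair $v=(t_v,B_v)$, where $t_v\in[0,T]$ and $B_v$ is an atom of $\Fcal_{t_v-}$ that is the union of finitely many atoms of $\Fcal_{t_v}$. The latter are the \emph{branches} of $v$. The \emph{defect space} of $v$ is
\[
D_v=\{g\in L^2(\Fcal_{t_v})\colon g=0\text{ outside }B_v,\ \EE[g]=0,\ \EE[g\,\Delta S_{t_v}]=0\}.
\]
\end{defn}

Let $k_v$ be the number of branches and $r_v$ the dimension of the affine hull of the values of $\Delta S_{t_v}$ on them. Then
\begin{equation}\label{eq:defect}
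\dim D_v=k_v-1-r_v.
\end{equation}
The defect spaces of distinct nodes are orthogonal: if $t_v=t_w$ their supports are disjoint, and if $t_v<t_w$ the elements of $D_v$ are constant on $B_w$.

\begin{defn}
A \emph{leaky tree} is a finite rooted tree $\T$ whose vertices are distinct nodes, such that
\begin{enumerate}
\item the root is $(0,\Omega)$;
\item if $v$ is a child of $u$, then $t_u<t_v$ and $B_v$ is contained in a branch $A_v$ of $u$;
\item $A_v\ne A_w$ for distinct children $v,w$ of the same vertex.
\end{enumerate}
Branches that are not of the form $A_v$ are called \emph{leaves}. The events $L_v=A_v\setminus B_v$ are called \emph{leaks}. We write
\[
D(\T)=\bigoplus_{v\in\T}D_v,\qquad d(\T)=\dim D(\T)=\sum_{v\in\T}(k_v-1-r_v).
\]
\end{defn}

Consider the edge from a parent $u$ to its child $v$. Put $s_v=t_u$ and
\[
\rho_v=\inf\{t<t_v\colon\QQ(B_v\mid\Fcal_t)=0\},\qquad\inf\emptyset=\infty.
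\]
For $t<t_v$, the event $\{\rho_v>t\}=\{\QQ(B_v\mid\Fcal_t)>0\}$ is the smallest event of $\Fcal_t$ containing $B_v$. It is an atom of $\Fcal_t$, because no event of $\Fcal_t$ splits $B_v$. The intersection of these atoms over $t<t_v$ is an atom of $\Fcal_{t_v-}$ containing $B_v$. Therefore
\[
A_v=\{\rho_v>s_v\},\qquad B_v=\{\rho_v=\infty\},\qquad L_v=\{s_v<\rho_v<t_v\}.
\]
It follows that there is a deterministic bounded c\`adl\`ag function $f_v$ on $[0,t_v)$, the path of $S$ on $B_v$, with $S_t=f_v(t)$ for $t<\rho_v\wedge t_v$. We define the \emph{displacement} $Y_v$, and the finite \emph{hazard measure} $\Lambda_v$ on $(s_v,t_v)$, by
\[
Y_v=\big(S_{\rho_v}-f_v(\rho_v)\big)\one_{L_v},\qquad
\Lambda_v(dt)=\frac{\QQ(\rho_v\in dt)}{\QQ(\rho_v\ge t)}.
\]
The leaves and leaks of $\T$ partition $\Omega$. The \emph{exit time} $\zeta(\T)$ is the stopping time equal to $t_u$ on each leaf of $u$, and to $\rho_v$ on each leak $L_v$.

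\begin{defn}
The leak $L_v$ is \emph{simple} if it is null, or if both of the following hold:
\begin{enumerate}
\item the trace of $\Fcal_{\rho_v}$ on $L_v$ is generated by $(\rho_v,Y_v)$;
\item for $\Lambda_v$-almost every $t$, the support of the conditional law of $Y_v$ given $\rho_v=t$ is a linearly independent subset of $\R^m$.
\end{enumerate}
\end{defn}

Thus at most $m$ displacements are possible at any time, and none of them is zero. For $m=1$, the displacement is a nonzero deterministic function of the exit time, and nothing else is learned upon exit.

\begin{defn}
We say that $S$ is \emph{complete after} a stopping time $\zeta\le T$ if $X-\EE[X\mid\Fcal_\zeta]\in\Scal(S)$ for every $X\in L^2(\Fcal_T)$.
\end{defn}

The following is our main result. Its proof is in Appendix~\ref{A:main}.

\begin{thm}\label{T:main}
Let $\Psi$ be tame, for instance finite. Then semi-static completeness holds if and only if there is a leaky tree $\T$ such that
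\begin{enumerate}
\item\label{c:1} $S$ is complete after $\zeta(\T)$;
\item\label{c:2} every leak of $\T$ is simple;
\item\label{c:3} no nonzero $g\in D(\T)$ satisfies $\EE[g\psi]=0$ for all $\psi\in\Psi$.
\end{enumerate}
In this case
\[
L^2(\Fcal_T)=\R\oplus D(\T)\oplus\Scal(S),
\]
the smallest subfamilies of $\Psi$ that complete the market have $d(\T)$ elements, and along every edge
\begin{equation}\label{eq:drift}
f_v(t)=f_v(s_v)-\int_{(s_v,t]}\EE[Y_v\mid\rho_v=r]\,\Lambda_v(dr),\qquad s_v\le t<t_v.
\end{equation}
\end{thm}

A semi-statically complete model is therefore assembled from three ingredients. At each node there are finitely many branches, with centered price jumps. On each edge there are a hazard measure and linearly independent displacements, and these determine the price curve through \eqref{eq:drift}. After the exit time the market is dynamically complete. The static claims enter only through \ref{c:3}, a rank condition on their conditional prices $\EE[\psi\mid C]$ on the branches $C$. If $\Psi$ has $n$ elements, then $d(\T)\le n$, and by Theorem~\ref{T:AL} we have described $\ext\Mcal(\FF)$.

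\begin{rem}\label{R:cont}
Suppose $S$ is continuous. Then $Y_v=0$, so a leak is simple only if it is null. By \eqref{eq:drift}, $S$ is constant up to $\zeta(\T)$. Moreover $r_v=0$ for all $v$, so $d(\T)+1$ is the number of leaves and $\R\oplus D(\T)$ is spanned by their indicators. Condition \ref{c:1} is then completeness on each leaf, and \ref{c:3} says that the conditional expectations of the static claims given the leaves span a space of dimension $d(\T)$. For finite $\Psi$ this is \cite[Theorem~4.6]{AL17}.
\end{rem}

Conditions \ref{c:1} and \ref{c:2} do not involve $\Psi$. They characterize finite-dimensional incompleteness. Let $\Ncal$ be the set of all probability measures $\QQ'\ll\QQ$ under which $S$ is a martingale.

\begin{cor}\label{C:poly}
The set $\Ncal$ is finite-dimensional if and only if some leaky tree $\T$ satisfies \ref{c:1} and \ref{c:2}. In this case
\begin{equation}\label{eq:poly}
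\Ncal=\{(1+g)\,\QQ\colon g\in D(\T),\ g\ge-1\}
\end{equation}
is a polytope of dimension $d(\T)$ whose vertices are dynamically complete. In particular, $\QQ$ is a mixture of at most $d(\T)+1$ dynamically complete models.
\end{cor}

\begin{proof}
If $\Ncal$ is finite-dimensional, choose finitely many bounded $\QQ$-centered claims whose prices separate its points. With these static claims and $\Pcal=\{\QQ\}$ we have $\Mcal(\FF)=\{\QQ\}$. Theorems~\ref{T:AL} and~\ref{T:main} provide the tree.

Conversely, let $\T$ satisfy \ref{c:1} and \ref{c:2}, so that $U=D(\T)$ by Proposition~\ref{P:UD}. Lemma~\ref{L:orth} gives ``$\supseteq$'' in \eqref{eq:poly}. Let $\QQ'\in\Ncal$ have density $Z$, and let $(g_j)$ be an orthonormal basis of $D(\T)$. The $g_j$ are bounded, so any bounded $X$ can be written as
\[
X=\EE[X]+\sum_j\EE[Xg_j]\,g_j+(H\cdot S)_T
\]
with $H\cdot S$ bounded. This process is also a stochastic integral under $\QQ'$ \cite{SC02}, and a bounded stochastic integral with respect to a martingale is a martingale \cite{AS94}. Hence $\EE[ZX]=\EE[X]+\sum_j\EE[Xg_j]\EE[Zg_j]$, which shows that $Z-1\in D(\T)$.

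The elements of $D(\T)$ are centered and measurable with respect to one finite partition. So $\Ncal$ is a polytope with $\QQ$ in its relative interior. Its vertices are dynamically complete by Theorem~\ref{T:AL}, and Carath\'eodory's theorem gives the last claim.
\end{proof}

The bound on the number of components is in line with Dubins's theorem on sections of convex sets \cite{Du62}.

\begin{rem}
For finite $\Psi$, conditions \ref{c:1}--\ref{c:3} still characterize extremality if the definition of $\Mcal(\FF)$ only requires the static claims to be integrable. They are sufficient by \eqref{eq:poly}. Conversely, let $V$ be the space of bounded $g$ with $(1+\varepsilon g)\QQ\in\Ncal$ for all small $|\varepsilon|$. Extremality means that $g\mapsto(\EE[g\psi])_{\psi\in\Psi}$ is injective on $V$. Then $V$ is finite-dimensional, and some finite family of bounded centered claims has the same injectivity property. Theorems~\ref{T:AL} and~\ref{T:main}, applied to that family, give a tree satisfying \ref{c:1} and \ref{c:2}. By \eqref{eq:poly} we have $V=D(\T)$, so \ref{c:3} holds for $\Psi$.
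\end{rem}

We end the section by showing that tameness cannot be dropped. With the family $\Psi_\mu$ of Section~\ref{S:JY}, the terminal price can encode the past, and completeness then places no restriction on the filtration before maturity. We use the following theorem of Nutz, Wang and Zhang \cite[Theorem~2.1]{NWZ24}: \emph{if $\nu$ and $\mu$ are probability measures on $\R$ with finite first moments, $\nu\le\mu$ in convex order, and $\mu$ is atomless, then there is a martingale coupling of $\nu$ and $\mu$ under which the first coordinate is a Borel function of the second.} The idea of recording the history in the current value is also theirs.

\begin{thm}\label{T:nogo}
Let $\mu$ be atomless and centered with finite second moment, and let $(l,r)$ be the interior of the convex hull of its support. Let $0<T'<T$, and let $S$ be a real martingale on $[0,T']$ with $S_0=0$, on any filtered probability space such that $\Fcal_{T'}$ is countably generated up to nullsets. Assume
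\begin{equation}\label{eq:strict}
w(y):=\int|x-y|\,\mu(dx)-\EE|S_{T'}-y|>0,\qquad y\in(l,r).
\end{equation}
Then the filtration and the martingale can be extended to $[0,T]$, with continuous paths on $[T',T]$, so that $S_T$ has law $\mu$ and semi-static completeness holds with $\Psi=\Psi_\mu$.
\end{thm}

\begin{proof}
If $l>-\infty$, then \eqref{eq:strict} and equality of the means give
\[
(y-l)\,\QQ(S_{T'}\le l)\le\EE[(y-S_{T'})^+]\le(y-l)\,\mu((l,y)),\qquad y\in(l,r).
\]
Letting $y\downarrow l$, and arguing likewise at $r$, we see that $S_{T'}\in(l,r)$. Since $w$ is continuous and positive on $(l,r)$, there is a strictly increasing sequence $(x_k)_{k\in\mathbb Z}$ with limits $l$ and $r$ such that $x_{k+2}-x_{k-1}\le w$ on $[x_{k-1},x_{k+2}]$ for all $k$. Let $\xi$ be a $(0,1)$-valued random variable that generates $\Fcal_{T'}$. On $\{x_k\le S_{T'}<x_{k+1}\}$ set
\[
a=x_{k-1}+\xi(x_k-x_{k-1}),\qquad b=x_{k+1}+\xi(x_{k+2}-x_{k+1}).
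\]
Then $S_{T'}=pa+(1-p)b$ for some $(0,1)$-valued $p$. Let $\nu=\EE[p\,\delta_a+(1-p)\,\delta_b]$, where $\delta_x$ is the Dirac mass at $x$. The quantity $p|a-y|+(1-p)|b-y|-|S_{T'}-y|$ vanishes unless $a<y<b$, in which case it is at most $b-a\le w(y)$. Hence $\int|x-y|\,\nu(dx)\le\int|x-y|\,\mu(dx)$ for $y\in(l,r)$. Both measures are centered and carried by $(l,r)$, so equality holds for all other $y$. Thus $\nu\le\mu$ in convex order.

By the theorem quoted above, there are a martingale kernel $K$ from $\nu$ to $\mu$ and a Borel function $h$ such that $h=x$ holds $K(x,\cdot)$-almost surely for $\nu$-almost every $x$. The random measure $\kappa=pK(a,\cdot)+(1-p)K(b,\cdot)$ has barycenter $S_{T'}$ and expectation $\mu$, and it is not a Dirac mass. Adjoin an independent Brownian motion on $[T',T]$ and continue $S$ as the Bass martingale of $\kappa$. Then $S_T$ has law $\mu$, and $S$ is complete after $T'$. Moreover $h(S_T)\in\{a,b\}$, so $\xi$ is the relative position of $h(S_T)$ in its grid interval. Hence $L^2(\Fcal_{T'})\subseteq\R+\Psi_\mu$, which completes the proof.
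\end{proof}

Condition \eqref{eq:strict} holds for any martingale on $[0,T]$ with terminal law $\mu$ such that the conditional law of $S_T$ given $\Fcal_{T'}$ has full support in $(l,r)$. Such a model therefore agrees up to time $T'$ with a semi-statically complete model having the same terminal law, however large its unhedgeable subspace is on $[0,T']$.

\section{Pricing by informed investors}\label{S:inf}

An informed investor receives countably many signals $(\tau_i,X_i)$. Each $\tau_i$ takes values in $[0,T]\cup\{\infty\}$, and each $X_i$ takes values in an arbitrary measurable space. Let $\Hcal_t$ be generated by the events $\{\tau_i\le s,\,X_i\in R\}$ with $s\le t$ and $R$ measurable. The investor's filtration $\GG$ is given by
\[
\Gcal_t=\bigcap_{u>t}\Fcal_u\vee\Hcal_u,
\]
where filtrations are constant after $T$. As in \cite{AL17}, the priors for $\FF$ are the restrictions to $\Fcal_T$ of the priors for $\GG$. We fix $\QQ\in\Mcal(\GG)$, add its nullsets to all filtrations, and assume that
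\begin{equation}\label{eq:WO}
\text{almost surely, the set of all $\tau_i(\omega)$ contains no strictly decreasing sequence.}
\end{equation}
This is automatic for finitely many signals, and it allows the arrival times to accumulate from the left. A node $v$ of $\GG$ is called \emph{charged} if $\QQ(B_v\cap\{\tau_i=t_v\})>0$ for some $i$.

\begin{thm}\label{T:inf}
Assume that \eqref{eq:WO} holds, that $\Psi$ is tame, and that semi-static completeness holds in $\GG$. Let $\T$ be a leaky tree for $\GG$ as in Theorem~\ref{T:main}. Then there are $k\le d(\T)$ branches $C_1,\ldots,C_k$ of charged nodes of $\T$, located at times $t_1,\ldots,t_k$, such that
\begin{equation}\label{eq:GF}
\Gcal_t=\Fcal_t\vee\sigma(C_j\colon t_j\le t),\qquad 0\le t\le T.
\end{equation}
\end{thm}

Any two branches are nested or disjoint. With $n$ static claims, $\Gcal_t$ is thus obtained from $\Fcal_t$ by adding a partition with at most $n+1$ cells. Example~\ref{E:sharp} shows that this bound is attained, and Example~\ref{E:WO} shows that \eqref{eq:WO} cannot be removed.

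\begin{proof}
At each charged node $v\in\T$, group the branches according to the value of $\Delta S_{t_v}$, and select all but one branch from each group. There are at least $r_v+1$ groups, so by \eqref{eq:defect} at most $\dim D_v$ branches are selected. Let $C_1,\ldots,C_k$ be all the selected branches, and let $\Kcal_t$ be the right-hand side of \eqref{eq:GF}. The filtration $\KK=(\Kcal_t)$ lies between $\FF$ and $\GG$. It is right-continuous, because it is obtained by adding finitely many events to $\FF$.

We show by induction from the root that every branch of $v\in\T$ lies in $\Kcal_{t_v}$. First, $B_v\in\Kcal_{t_v}$. This is clear at the root. Elsewhere $A_v\in\Kcal_{s_v}$ by induction, and since $Y_v\ne0$ on the simple leak $L_v$,
\[
B_v=A_v\cap\{S_t=f_v(t)\text{ for all }t\in(s_v,t_v)\}.
\]
If $v$ is charged, its branches are determined by $B_v$, $\Delta S_{t_v}$ and the selected branches. If $v$ is not charged, then by \eqref{eq:WO} the events
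\[
E_u=B_v\cap\{\tau_i\notin[t_v,u]\text{ for all }i\}
\]
increase to $B_v$ as $u\downarrow t_v$. On $E_u$ each generator of $\Hcal_u$ agrees with an event of $\Gcal_{t_v-}$, and is therefore trivial. By Lemma~\ref{L:trace}, each branch agrees on $B_v$ with an event of $\Kcal_{t_v}$. This completes the induction.

In particular $\Kcal_0=\Gcal_0$. For each $v\in\T$ other than the root, and each $g$ in a basis of $D_v$, adjoin the $\GG$-martingale $g\one_{[t_v,T]}$ to $S$ as a further component. The resulting martingale $\widetilde S$ is $\KK$-adapted. By Theorem~\ref{T:main}, every square-integrable $\GG$-martingale $M$ has the form $M_0+H\cdot\widetilde S$. Lemma~\ref{L:complete} now gives $\KK=\GG$.
\end{proof}

Let $\sigma=\inf\{t\colon S_t\ne0\}$.

\begin{cor}\label{C:inf}
Let $\Psi$ have $n$ elements, and let $\QQ\in\Mcal(\GG)$ satisfy \eqref{eq:WO}. Then $\QQ\in\ext\Mcal(\GG)$ if and only if \eqref{eq:GF} holds for some list of at most $n$ times and events, and semi-static completeness holds in the filtration on its right-hand side. Suppose in addition that one of the following holds:
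\begin{enumerate}[label=(\alph*)]
\item $n=0$;
\item $\QQ(\tau_i=t)=0$ for all $i$ and all $t\le T$;
\item $S$ is continuous and $\tau_i>\sigma$ on $\{\tau_i<\infty\}$ for all $i$.
\end{enumerate}
Then $\QQ\in\ext\Mcal(\GG)$ if and only if $\FF$ and $\GG$ agree up to $\QQ$-nullsets and $\QQ|_{\Fcal_T}\in\ext\Mcal(\FF)$.
\end{cor}

\begin{proof}
Semi-static completeness depends on the filtration only up to nullsets, so the first assertion follows from Theorems~\ref{T:AL} and~\ref{T:inf}. For the second it suffices to see that $k=0$. In case (a) we have $d(\T)=0$. In case (b) no node is charged. In case (c), Remark~\ref{R:cont} gives $\sigma\ge t_v$ on $B_v$, so again no node is charged.
\end{proof}

\begin{rem}\label{R:zero}
For finitely many signals with bounded nonnegative marks, cases (a) and (c) are Corollary~5.5 and Theorem~5.1 of \cite{AL17}. As stated in the arXiv version, the latter theorem also admits $\tau_i=0$. Its conclusion can then fail; see Example~\ref{E:sharp}. Theorem~\ref{T:inf} gives the statement that holds in this case: only the root can be charged, so $\Gcal_t=\Fcal_t\vee\Gcal_0$, and $\Gcal_0$ has at most $n+1$ atoms.
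\end{rem}

\section{Examples}\label{S:ex}

In these examples $\Pcal$ is the set of all probability measures, and $\FF$ is the right-continuous filtration generated by $S$.

\begin{exa}[A leaking edge]
The following model was given in \cite[Example~4.10]{AL17} to show that the atomic tree need not exist. Let $\theta$ be standard exponential, $t^*\in(0,T)$, and $S_t=-t$ for $t<\theta\wedge t^*$. If $\theta<t^*$, the price jumps up by one at time $\theta$ and then stays constant. Otherwise it continues from time $t^*$ as a Brownian motion, whose volatility is chosen from two distinct positive values by an independent coin.

Take the tree consisting of the root, with its single branch $\Omega$, and the node $v=(t^*,\{\theta\ge t^*\})$, which has two branches. The leak is $\{\theta<t^*\}$. On it $\rho_v=\theta$ and $Y_v=1$, so it is simple. Here $\Lambda_v(dt)=dt$, and \eqref{eq:drift} returns $f_v(t)=-t$. The price is complete after the exit time, and $d(\T)=1$. A static claim therefore completes the market if and only if its conditional prices on the two branches of $v$ differ.
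\end{exa}

\begin{exa}[Extra information in an extreme model]\label{E:sharp}
Let $n\ge1$, let $\theta$ be uniform on $\{0,\ldots,n\}$, and let $W$ be an independent Brownian motion. Set
\[
S_t=W_{t\wedge(T/2)}+(1+\theta)\big(W_t-W_{t\wedge(T/2)}\big).
\]
The value of $\theta$ can be read from the realized variance. Let $\Psi$ consist of the digital options $\one_{\{\theta=i\}}-1/(n+1)$, $i=1,\ldots,n$, and let $\GG$ be given by the single signal $\tau=0$, $X=1+\theta$. In $\GG$, the tree consisting of the root alone satisfies \ref{c:1}--\ref{c:3} with $d(\T)=n$. Hence $\QQ\in\ext\Mcal(\GG)$. However, $\Fcal_0$ is trivial while $\Gcal_0$ has $n+1$ atoms.

Nor is $\QQ$ extreme in $\Mcal(\FF)$. Indeed, the unhedgeable subspace for $\FF$ contains $h(W_{T/4})\big(\one_{\{\theta=0\}}-1/(n+1)\big)$ for every bounded Borel $h$, and so is infinite-dimensional.
\end{exa}

\begin{exa}[Failure of well-ordering]\label{E:WO}
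This is a version of Tsirelson's equation in discrete time; see \cite{Yo92}. Let $\tau_1>\tau_2>\cdots$ be any strictly decreasing deterministic sequence in $(0,T]$, and let $X_1,X_2,\ldots$ be independent symmetric signs. Take $\Psi=\emptyset$ and
\[
S_t=\sum_{i\colon\tau_i\le t}2^{-i}X_iX_{i+1}.
\]
By Kolmogorov's zero-one law, $\GG$ is trivial at time $\inf_i\tau_i$. A square-integrable $\GG$-martingale is therefore a constant plus the sum of its jumps. The jump at $\tau_i$ is a $\Gcal_{\tau_i-}$-measurable multiple of $X_i$, and hence of $\Delta S_{\tau_i}$. So dynamic completeness holds in $\GG$, and $\QQ\in\ext\Mcal(\GG)$. Yet $X_1$ is not $\Fcal_T$-measurable, since changing all signs preserves both $S$ and $\QQ$. Thus the conclusion of Theorem~\ref{T:inf} can fail on every deterministic set of times that is not well-ordered.
\end{exa}

\appendix

\section{Proof of Theorem~\ref{T:main}}\label{A:main}

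We first show that \ref{c:1} and \ref{c:2} together are equivalent to $U=D(\T)$, which gives sufficiency. We then construct the tree.

\begin{lem}\label{L:orth}
Let $B$ be an atom of $\Fcal_{t-}$. Let $g$ be bounded, $\Fcal_t$-measurable and zero outside $B$, with $\EE[g]=0$ and $\EE[g\,\Delta S_t]=0$. Then $\EE[g(H\cdot S)_T]=0$ whenever $H\cdot S$ is a martingale. In particular $g\in U$, and $D_v\subseteq U$ for every node $v$.
\end{lem}

\begin{proof}
We have $\EE[g(H\cdot S)_T]=\EE[g(H\cdot S)_t]$, which is zero if $t=0$. If $t>0$, then $(H\cdot S)_t=(H\cdot S)_{t-}+H_t^\top\Delta S_t$, and both $(H\cdot S)_{t-}$ and $H_t$ are constant on $B$.
\end{proof}

Fix a leaky tree and a vertex $v$ other than the root. The edge leading to $v$ corresponds to the predictable set
\[
\Gamma_v=\{(\omega,t)\colon s_v<t<t_v,\ t\le\rho_v(\omega)\}.
\]
For the next two lemmas we drop the index $v$ from $s_v,A_v,B_v,L_v,\rho_v,Y_v,\Lambda_v,\Gamma_v$. Any martingale $M$ follows a deterministic bounded c\`adl\`ag function $f^M$ before time $\rho\wedge t_v$, and we set
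\[
\delta M=\big(M_\rho-f^M(\rho)\big)\one_L.
\]
Thus $\delta S=Y$. For an integrable $\Fcal_\rho$-measurable $X$ vanishing outside $L$, put $\bar X(t)=\EE[X\mid\rho=t]$ and
\[
N^X_t=X\one_{\{\rho\le t\}}-\int_{(0,t]}\one_{\{r\le\rho\}}\bar X(r)\,\Lambda(dr).
\]
The following lemma is the classical calculus of single jump martingales \cite{CM75,Da76,Gu20}. We include the short proof.

\begin{lem}\label{L:edge}
\begin{enumerate}[label=(\alph*)]
\item $N^X$ is a martingale of integrable variation, bounded if $X$ is bounded, with $\one_\Gamma\cdot N^X=N^X$ and $\delta N^X=X$. For bounded Borel $h$ we have $h\cdot N^X=N^{h(\rho)X}$.
\item For every martingale $M$, we have $df^M=-\overline{\delta M}\,d\Lambda$ on $(s,t_v)$ and $\one_\Gamma\cdot M=N^{\delta M}$.
\item Every predictable process agrees on $\Gamma$ with a deterministic Borel function of time.
\end{enumerate}
\end{lem}

\begin{proof}
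Let $F(dt)=\QQ(\rho\in dt)$ on $(s,t_v)$, and $G(t)=\QQ(\rho>t)$ on $[s,t_v)$. Then $dG=-dF$, $G\ge\QQ(B)>0$, and $G_-\,d\Lambda=dF$.

(a) By Fubini's theorem $\EE[N^X_t]=0$ for all $t$. For $r<t_v$, the increments of $N^X$ after time $r$ vanish outside the atom $\{\rho>r\}$ of $\Fcal_r$. For $r\ge t_v$ they vanish everywhere. Hence $N^X$ is a martingale. The other assertions follow from its definition, the integrals being Stieltjes integrals.

(b) Write $f=f^M$. Optional stopping at $t\wedge\rho$ on the event $A$ gives
\[
f(t)G(t)+\int_{(s,t]}\big(f+\overline{\delta M}\big)\,dF=f(s)G(s),\qquad s\le t<t_v.
\]
So $fG$, and hence $f$, has finite variation. Inserting $d(fG)=G_-\,df-f\,dF$ yields $G_-\,df=-\overline{\delta M}\,dF$, which is the first claim. For $s\le t<t_v$, on $A$,
\[
(\one_\Gamma\cdot M)_t=M_{t\wedge\rho}-M_s=f(t\wedge\rho)-f(s)+\delta M\,\one_{\{\rho\le t\}}=N^{\delta M}_t.
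\]
Both processes vanish before $s$ and outside $A$, and neither moves at or after $t_v$.

(c) This is clear for $\one_C\one_{(r,T]}$ with $C\in\Fcal_r$ and $r<t_v$, since $C$ is trivial on $\{\rho>r\}$. The monotone class theorem gives the general case.
\end{proof}

\begin{lem}\label{L:simple}
The range of $\Pi_\Gamma$ is contained in $\Scal(S)$ if and only if the leak $L$ is simple.
\end{lem}

\begin{proof}
If $L$ is null, then $\Pi_\Gamma=0$ by Lemma~\ref{L:edge}(b). Suppose it is not, and let $\kappa_t$ be the conditional law of $Y$ given $\rho=t$. For a Borel function $h\colon(s,t_v)\to\R^m$ write $\chi_k=\one_{\{|h|\le k\}}$. By Lemma~\ref{L:edge},
\begin{equation}\label{eq:hS}
(\chi_kh\one_\Gamma)\cdot S=N^{\chi_k(\rho)h(\rho)^\top Y}.
\end{equation}

Assume that the range of $\Pi_\Gamma$ lies in $\Scal(S)$. Let $X$ be bounded, $\Fcal_\rho$-measurable and zero outside $L$. Then $N^X=H\cdot S$ for some $H$, which agrees on $\Gamma$ with a deterministic function $h$. Integrating $\chi_k\one_\Gamma$ against both sides and using \eqref{eq:hS}, we get $N^{\chi_k(\rho)X}=N^{\chi_k(\rho)h(\rho)^\top Y}$. Applying $\delta$ and letting $k\to\infty$ gives
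\begin{equation}\label{eq:XhY}
X=h(\rho)^\top Y\quad\text{on }L.
\end{equation}
In particular, the trace of $\Fcal_\rho$ on $L$ is generated by $(\rho,Y)$. Now take $X=\one_L\one_R(Y)$, where $R$ runs through the rational boxes in $\R^m$. For $\Lambda$-almost every $t$, each $\one_R$ then agrees $\kappa_t$-almost everywhere with a linear function. If the support of $\kappa_t$ contained $m+1$ points, disjoint boxes around them would give $m+1$ linearly independent linear functions on $\R^m$. So the support is a finite set $\{y_1,\ldots,y_q\}$, and for each $i$ some linear function equals one at $y_i$ and zero at the other points. Hence the $y_i$ are linearly independent, and $L$ is simple.

Conversely, assume that $L$ is simple, and let $M$ be a square-integrable martingale. Then $\delta M=\gamma(\rho,Y)$ on $L$ for a Borel function $\gamma$. For almost every $t$, linear independence implies that $\gamma(t,\cdot)$ agrees on the support of $\kappa_t$ with a linear function. A Borel choice of its coefficient vector is the least squares solution
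\[
h(t)=\Big(\int yy^\top\kappa_t(dy)\Big)^+\int y\,\gamma(t,y)\,\kappa_t(dy),
\]
where $+$ denotes the Moore--Penrose inverse and the integrals are finite sums. Thus \eqref{eq:XhY} holds for $X=\delta M$. By \eqref{eq:hS} and Lemma~\ref{L:edge},
\[
(\chi_kh\one_\Gamma)\cdot S=(\chi_k\one_\Gamma)\cdot M.
\]
The terminal values lie in $\Scal(S)$ and converge in $L^2$ to $\Pi_\Gamma M_T$. Since $\Scal(S)$ is closed, it contains $\Pi_\Gamma M_T$.
\end{proof}

\begin{prop}\label{P:UD}
A leaky tree $\T$ satisfies \ref{c:1} and \ref{c:2} if and only if $U=D(\T)$.
\end{prop}

\begin{proof}
Let $\zeta=\zeta(\T)$. The sets $\Gamma_v$ and $B_v\times\{t_v\}$, with $v$ ranging over the vertices other than the root, together with $\rc\zeta,T\rc$, form a predictable partition of $\Omega\times(0,T]$. So $L^2(\Fcal_T)$ is the orthogonal sum of $L^2(\Fcal_0)$ and the ranges of the corresponding projections.

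We have $L^2(\Fcal_0)=\R\oplus D_{(0,\Omega)}$. The range of $\Pi_{B_v\times\{t_v\}}$ consists of the centered $\Fcal_{t_v}$-measurable random variables vanishing outside $B_v$. It is the orthogonal sum of $D_v$ and the span of the components of $\one_{B_v}\Delta S_{t_v}$, which are bounded and belong to $\Scal(S)$. Since $D(\T)\subseteq U$ by Lemma~\ref{L:orth}, it follows that $U=D(\T)$ if and only if the ranges of $\Pi_{\rc\zeta,T\rc}$ and of all the $\Pi_{\Gamma_v}$ lie in $\Scal(S)$. For $\Pi_{\rc\zeta,T\rc}$ this is \ref{c:1}. For the $\Pi_{\Gamma_v}$ it is \ref{c:2}, by Lemma~\ref{L:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}: sufficiency]
By Proposition~\ref{P:UD}, $U=D(\T)$, which is finite-dimensional. Condition \ref{c:3} then says that $\pi(\Psi)$ spans $U$, which is semi-static completeness. A subfamily of $\Psi$ completes the market exactly when its projection spans $U$, so the least number of claims needed is $d(\T)$. Formula \eqref{eq:drift} is Lemma~\ref{L:edge}(b) applied to $S$.
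\end{proof}

We turn to necessity. Tameness is used only in the next lemma.

\begin{lem}\label{L:Baire}
Suppose $\Psi$ is tame and semi-static completeness holds. Then there is $c\in(0,1)$ such that
\begin{equation}\label{eq:c}
\QQ(N>0)\ge c\quad\text{and}\quad\QQ(N<0)\ge c\qquad\text{for all nonzero }N\in U.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $U\ne\{0\}$, and that the sets $\Psi_k$ increase with $k$. Let $V_k$ be the set of linear combinations of at most $k$ elements of $\Psi_k$ with coefficients in $[-k,k]$. The squares of its elements are uniformly integrable, and $U=\bigcup_k\pi(V_k)$. By Baire's theorem, the closure of some $\pi(V_k)$ contains a closed ball of $U$ of radius $\varepsilon>0$.

Let $N\in U$ with $\|N\|_2=1$. Testing $N$ against the two ends of the diameter of this ball in the direction $N$, we find
\[
\varepsilon\le\sup_{\psi\in V_k}|\EE[N\psi]|.
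\]
Choose $a>\varepsilon$ such that $\|\psi\one_{\{|\psi|>a\}}\|_2\le\varepsilon/2$ for all $\psi\in V_k$. Then $\varepsilon\le\varepsilon/2+a\|N\|_1$. As $N$ is centered, the Cauchy--Schwarz inequality gives
\[
\frac{\varepsilon}{4a}\le\frac12\|N\|_1=\EE[N^+]\le\QQ(N>0)^{1/2}.
\]
The same applies to $-N$, so we may take $c=(\varepsilon/4a)^2$.
\end{proof}

The next lemma takes the place of \cite[Proposition~B.1]{AL17}, where a stable subspace assumed to be finite-dimensional is shown to live on finitely many atoms. Here finite dimension is part of the conclusion, in the spirit of Grothendieck's theorem on closed subspaces of $L^p$ that consist of bounded functions \cite{Gr54}.

\begin{lem}\label{L:nodes}
Suppose \eqref{eq:c} holds. Then $(t,B)$ is a node for every $t$ and every atom $B$ of $\Fcal_{t-}$, and $U$ is the sum of the defect spaces of finitely many nodes.
\end{lem}

\begin{proof}
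Suppose that an atom $B$ of $\Fcal_{t-}$ is not a finite union of atoms of $\Fcal_t$. Then it contains infinitely many disjoint non-null events of $\Fcal_t$, and hence $m+2$ of them with total probability less than $c$. Some nonzero linear combination $g$ of their indicators satisfies the $m+1$ equations $\EE[g]=0$ and $\EE[g\,\Delta S_t]=0$. By Lemma~\ref{L:orth}, $g\in U$, contradicting \eqref{eq:c}. This proves the first claim.

Let $P_t$ be the restriction of $\EE[\,\cdot\mid\Fcal_t]$ to $U$. By \eqref{eq:stable}, these operators form an increasing family of orthogonal projections in $U$. Suppose $r_0<\cdots<r_q$ and $P_{r_{j-1}}\ne P_{r_j}$ for $j=1,\ldots,q$. We claim that for each $j$ there is a partition of $\Omega$ into $j+1$ events of $\Fcal_{r_j}$, each of probability at least $c$. This is clear for $j=0$. Given such a partition for $j-1$, choose a nonzero $N\in(P_{r_j}-P_{r_{j-1}})U$ and a cell $C$ with $\one_CN\ne0$. Then
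\[
\one_CN=\Pi_{C\times(r_{j-1},r_j]}N\in U.
\]
By \eqref{eq:c}, we may split $C$ into $C\cap\{N>0\}$ and $C\cap\{N\le0\}$. This proves the claim, and shows that $q+1\le1/c$.

Thus $t\mapsto P_t$ takes only finitely many values. As it is monotone and strongly right-continuous, there are times $0=t_0<\cdots<t_q\le T$ such that every $N\in U$, viewed as a martingale, satisfies
\[
N_T=N_0+\sum_{j=1}^q\Delta N_{t_j}.
\]
Here $N_0\in U$ is centered and $\Fcal_0$-measurable, so it lies in the defect space of the root. For $j\ge1$, partition $\Omega$ into finitely many events $B\in\Fcal_{t_j-}$, each of which is an atom of $\Fcal_{t_j-}$ or has probability less than $c$. For each cell,
\[
\one_B\Delta N_{t_j}=\Pi_{B\times\{t_j\}}N\in U.
\]
If $\QQ(B)<c$, this vanishes by \eqref{eq:c}. Otherwise $(t_j,B)$ is a node. The components of $\one_B\Delta S_{t_j}$ then lie in $\Scal(S)$, so $\one_B\Delta N_{t_j}\in D_{(t_j,B)}$. The times and partitions do not depend on $N$. Hence $U$ is contained in a finite sum of defect spaces, and Lemma~\ref{L:orth} gives equality.
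\end{proof}

\begin{lem}\label{L:tree}
Suppose $(t,B)$ is a node for every $t$ and every atom $B$ of $\Fcal_{t-}$. Then every finite set of nodes is contained in a leaky tree.
\end{lem}

\begin{proof}
For a node $v$ and $s\le t_v$, let $B_v(s)$ be the atom of $\Fcal_{s-}$ containing $B_v$. Write $u\preceq v$ if $t_u\le t_v$ and $B_u=B_v(t_u)$. This is a partial order with least element $(0,\Omega)$, and the predecessors of any node form a chain.

Given nodes $v$ and $w$, the set of $s\le\min(t_v,t_w)$ with $B_v(s)=B_w(s)$ is an interval containing zero. It contains its supremum $s^*$. Indeed, if $s^*>0$, then $\bigcap_{s<s^*}B_v(s)$ is an atom of $\Fcal_{s^*-}$ containing both $B_v$ and $B_w$. Hence $v$ and $w$ have a largest common predecessor, namely $v\wedge w=(s^*,B_v(s^*))$. If $v$ and $w$ are incomparable, then $s^*<\min(t_v,t_w)$. By right-continuity of $\FF$, the event $\bigcup_{s>s^*}B_v(s)$ then belongs to $\Fcal_{s^*}$. It contains $B_v$ and is disjoint from $B_w$, so $B_v$ and $B_w$ lie in different branches of $v\wedge w$. The intersections and unions here are taken along monotone sequences.

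Let $\T$ consist of $(0,\Omega)$ and all $v\wedge w$ with $v,w$ in the given set. It contains that set. It is closed under $\wedge$, because $(v_1\wedge v_2)\wedge(v_3\wedge v_4)=v_1\wedge v_3$ whenever the two bracketed nodes are incomparable. Define the parent of a vertex other than $(0,\Omega)$ as its largest strict predecessor in $\T$. Two distinct children $v,w$ of $u$ are incomparable and satisfy $v\wedge w=u$. They therefore lie in different branches of $u$, and $\T$ is a leaky tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}: necessity]
By Lemmas~\ref{L:Baire}--\ref{L:tree}, there is a leaky tree $\T$ with $U\subseteq D(\T)$. Lemma~\ref{L:orth} gives $U=D(\T)$, so \ref{c:1} and \ref{c:2} hold by Proposition~\ref{P:UD}. Finally, \ref{c:3} follows from $\pi(\vspan\Psi)=U$.
\end{proof}

\section{Two lemmas on enlarged filtrations}

We work in the setting of Section~\ref{S:inf}. Let $\KK=(\Kcal_t)$ be a right-continuous filtration with $\Fcal_t\subseteq\Kcal_t\subseteq\Gcal_t$ for all $t$.

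\begin{lem}\label{L:trace}
Fix $t\le T$, and let $E_u$, $u>t$, be events that increase to $E$ as $u\downarrow t$. Suppose each generator of $\Hcal_u$ agrees on $E_u$ with an event of $\Kcal_u$. Then each $C\in\Gcal_t$ agrees on $E$ with an event of $\Kcal_t$.
\end{lem}

\begin{proof}
Since $C\in\Fcal_u\vee\Hcal_u$, it agrees on $E_u$ with some $C_u\in\Kcal_u$. The event $\liminf_kC_{t+1/k}$ lies in $\Kcal_t$ and agrees with $C$ on $E$.
\end{proof}

The recovery of a signal time from the jumps of a stochastic integral in the next proof is taken from \cite[Corollary~5.5]{AL17}. We combine it with an exhaustion argument.

\begin{lem}\label{L:complete}
Assume \eqref{eq:WO} and $\Kcal_0=\Gcal_0$. Suppose there is a $\KK$-adapted vector-valued $\GG$-martingale $\widetilde S$ such that every square-integrable $\GG$-martingale $M$ has the form $M_0+H\cdot\widetilde S$ with $H$ $\GG$-predictable. Then $\KK=\GG$.
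\end{lem}

\begin{proof}
Call a $\GG$-stopping time $\alpha$ with values in $[0,T]\cup\{\infty\}$ \emph{good} if
\[
C\cap\{\alpha>t\}\in\Kcal_t\qquad\text{for all }t\le T\text{ and }C\in\Gcal_t.
\]
The time zero is good, and so is the supremum of countably many good times. Hence there is an almost surely largest good time $\alpha$. We must show that $\alpha=\infty$.

Taking $C=\Omega$ shows that $\alpha$ is a $\KK$-stopping time. By a monotone class argument, $H\one_{\rc0,\alpha\rc}$ is $\KK$-predictable whenever $H$ is $\GG$-predictable. The integral of a $\KK$-predictable process against $\widetilde S$ is $\KK$-adapted, as one sees by approximating the integrand. So every bounded $\GG$-martingale stopped at $\alpha$ is $\KK$-adapted. Therefore $\Gcal_{\alpha\wedge u}\subseteq\Kcal_u$ for all $u$.

Consider the $\GG$-stopping time $\beta=\inf\{\tau_i\colon\tau_i>\alpha\}$. By \eqref{eq:WO}, $\beta>\alpha$ on $\{\alpha<\infty\}$, and in particular $\beta>0$. For $s\le u$, the generator $\{\tau_i\le s,\,X_i\in R\}$ of $\Hcal_u$ agrees on $\{\beta>u\}$ with
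\[
\{\tau_i\le s\wedge\alpha,\,X_i\in R\}\in\Gcal_{\alpha\wedge u}\subseteq\Kcal_u.
\]
Lemma~\ref{L:trace} with $E_u=\{\beta>u\}$ yields:
\begin{equation}\label{eq:beta}
\text{every $C\in\Gcal_t$ agrees on $\{\beta>t\}$ with an event of $\Kcal_t$.}
\end{equation}
By another monotone class argument, every $\GG$-predictable process agrees on $\rc0,\beta\rc$ with a $\KK$-predictable one.

Let $A$ be the $\GG$-compensator of $\one_{\lc\beta,T\rc}$. The martingale $\one_{\lc\beta,T\rc}-A$ is square-integrable and starts at zero, so it equals $H\cdot\widetilde S$ for some $H$. Comparing jumps,
\[
\one_{\lc\beta\rc}=\Delta A+H^\top\Delta\widetilde S.
\]
Let $a$ and $J$ be $\KK$-predictable processes that agree with $\Delta A$ and $H$ on $\rc0,\beta\rc$. Then
\[
\beta=\inf\{t\in(0,T]\colon a_t+J_t^\top\Delta\widetilde S_t\ne0\}.
\]
This is the debut of a $\KK$-optional set, and hence a $\KK$-stopping time. Together with \eqref{eq:beta}, this shows that $\beta$ is good. So $\beta\le\alpha$, which forces $\alpha=\infty$.
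\end{proof}

\end{document}
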